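# The principal series of a Chevalley group over an arbitrary infinite field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a split reductive group over an infinite field $k$, regarded as an abstract group. We study the module $M(\theta)$ induced from an arbitrary character of a Borel subgroup, with coefficients of any characteristic. We classify its simple subquotients, give an irreducibility criterion, and decide when it has finite length, with two narrow exceptions stated below. This answers questions of Chen and Dong, posed for $k=\overline{\mathbb F}_p$. In characteristic zero, the answer depends on the transcendence degree of $k$.

## 1. Introduction

Let $k$ be an infinite field and $F$ an algebraically closed field. Let $\mathbf G$ be a split connected reductive $k$-group and $G=\mathbf G(k)$. Fix a Borel subgroup $B=TU$, with roots $\Phi$, simple roots $\Delta$ and root groups $U_\beta=u_\beta(k)$. For $J\subset\Delta$, let $P_J=G_JN_J$ be the standard parabolic subgroup, with Levi subgroup $G_J$.

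If $k$ is imperfect of characteristic 2, we assume throughout that no root is divisible by 2 in $X^*(T)$. This concerns only factors $\mathrm{Sp}_{2n}$, $n\ge1$.

All modules are over $F$, and $\operatorname{Ind}_H^G\tau=F[G]\otimes_{F[H]}\tau$. For any homomorphism $\theta:T\to F^\times$, put
$$M(\theta)=\operatorname{Ind}_B^G\theta,\qquad e=1\otimes1 .$$

For $k=\overline{\mathbb F}_p$, Chen and Dong [CD1, CD2] proved that $M(1)$ has length $2^{|\Delta|}$, building on [X, Y]. In [CD2, §6] they asked for a characteristic-free proof, for a finite length criterion and decomposition for general $\theta$, and for a geometric construction of the factors.

### Previous results

For $k=\overline{\mathbb F}_p$, Chen and Dong [CD3] decomposed $M(\theta)$ in cross characteristic. For $F=k$ and *rational* $\theta$, they showed that finite length is equivalent to antidominance, and found the factors. Chen [C] determined the simple quotient of every $M(\theta)$ when $F=k=\overline{\mathbb F}_p$.

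For other fields, the results I know concern $\theta=1$. Putman and Snowden [PS] proved that the Steinberg module is simple over every infinite field, also for nonsplit groups. Dong [D] decomposed $M(1)$ for algebraically closed $k$. See [BR] for Grassmannians.

### New results

Call a character $k^\times\to F^\times$ *polynomial* if it is a finite, possibly empty, product of field embeddings $k\to F$. Put
$$I(\theta)=\{\alpha\in\Delta:\theta\circ\alpha^\vee\text{ is polynomial}\}.$$
For $J\subset I(\theta)$ there is a finite-dimensional simple $G_J$-module $L_J(\theta)$ of highest weight $\theta$ (§5). Put
$$X_J(\theta)=\operatorname{Ind}_{P_J}^GL_J(\theta),$$
and let $E_J(\theta)$ be its socle.

**Theorem A (simple subquotients).**

1. Every simple subquotient of any $M(\theta)$ is isomorphic to $E_J(\mu)$ for a unique pair $(\mu,J)$ with $J\subset I(\mu)$.
2. Every $E_J(\mu)$ is simple or zero. It is simple if $k$ and $F$ do not have the same positive characteristic.
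3. If $M(\theta)$ has finite length, then $[M(\theta):E_J(\mu)]=[M_J(\theta):L_J(\mu)]$, where $M_J(\theta)$ is the principal series of $G_J$.

**Theorem B (irreducibility).** Up to isomorphism, $X_{I(\theta)}(\theta)$ is the unique simple $G$-module with a $B$-stable line of character $\theta$. In particular, $M(\theta)$ is simple if and only if $I(\theta)=\varnothing$.

In characteristic zero, an embedding $\sigma:k\to F$ defines a dominant weight $\theta_\sigma$ of the root system $\Phi_{I(\theta)}$: the number $\langle\theta_\sigma,\alpha^\vee\rangle$ is the multiplicity of $\sigma$ in $\theta\circ\alpha^\vee$. Call $\theta$ *plain* if one of the following holds.

* **(P1)** $\theta\circ\alpha^\vee=1$ for all $\alpha\in I(\theta)$. This is automatic if $\operatorname{char}k\ne\operatorname{char}F$.
* **(P2)** Both fields have characteristic 0, and $k$ is algebraic over $\mathbb Q$.
* **(P3)** Both fields have characteristic 0, and $\langle\theta_\sigma,\beta^\vee\rangle\le1$ for all $\sigma$ and all $\beta\in\Phi_{I(\theta)}$.

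**Theorem C (decomposition).** If $\theta$ is plain, then $M(\theta)$ has length $2^{|I(\theta)|}$. Its composition factors are
$$E_J(\theta)=\ker\Big(X_J(\theta)\to\bigoplus_{\alpha\in I(\theta)\setminus J}X_{J\cup\{\alpha\}}(\theta)\Big),\qquad J\subset I(\theta).$$

Thus $E_J(\theta)$ consists of the finitely supported sections of a homogeneous bundle on $G/P_J$ whose push-forwards vanish. Under (P1), these modules are defined over any field containing the values of $\theta$, so the theorem holds over that field too.

**Theorem D (finite length).**

1. If $\operatorname{char}k\neq\operatorname{char}F$, every $M(\theta)$ has finite length.
2. If both characteristics equal $p>0$, then $M(\theta)$ has finite length if and only if (P1) holds.
3. If both are 0 and $\operatorname{trdeg}_{\mathbb Q}k<\infty$, every $M(\theta)$ has finite length.
4. If both are 0 and $\operatorname{trdeg}_{\mathbb Q}k=\infty$, then $M(\theta)$ has finite length if and only if (P3) holds. Here we assume that no $\theta_\sigma$ restricts to the highest weight of the 7-dimensional module on a $G_2$ component of $\Phi_{I(\theta)}$.

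For example, let $F=\mathbb C$ and $\theta(t)=\prod t_i^{a_i}$ with $a_i\in\mathbb Z$. For $\mathrm{GL}_n(\mathbb Q)$ the length is $2^{\#\{i:\,a_i\ge a_{i+1}\}}$. For $\mathrm{GL}_n(\mathbb C)$ it is finite exactly when $a_i-a_j\le1$ on every run $a_i\ge\dots\ge a_j$.

I do not decide the excluded $G_2$ case, or which $E_J(\mu)$ vanish in equal positive characteristic. For non-plain $\theta$ in D(3), I do not compute the multiplicities beyond the reduction A(3).

The main step is Theorem 4.1: a subquotient that is invisible on the fibres of every map $G/B\to G/P_J$, $J\neq\Delta$, is locally nilpotent for $U$. Its proof does not depend on the characteristic of $F$. The resulting classification resembles the mod $p$ classification for $p$-adic groups [AHHV].

**Conventions.** We write $\omega_H$ for the augmentation ideal of $F[H]$. A $G$-module is *polynomial* if each cyclic submodule is killed by a power of $\omega_U$. Sets of $k$-points carry the Zariski topology, so $G$ and $G/P_J$ are irreducible Noetherian spaces. All results also apply to the groups $G_J$. Standard facts on algebraic groups are in [Bo].

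## 2. Difference operators

Let $\mathcal A$ be a conjugation-stable family of subgroups of a group $\Gamma$, and let $y$ be a vector in a $\Gamma$-module. In a *move*, we choose $A\in\mathcal A$, an adversary chooses $a\in A$, and $y$ is replaced by $(a-1)y$. The *depth* of $y$ is the least number of moves in which we can force the vector to be zero.

Homomorphisms do not increase depth. If $y\ne0$ has finite depth, then $F[\Gamma]y$ contains a nonzero vector fixed by a member of $\mathcal A$. The next lemma is an algebraic form of Bergelson's PET induction [Be].

**Lemma 2.1.** Let $\Gamma$ be nilpotent of class $c$. A sum of $m$ vectors, each fixed by a member of $\mathcal A$, has depth bounded in terms of $c$ and $m$.

*Proof.* Let $\Gamma=\Gamma_1\supset\dots\supset\Gamma_{c+1}=1$ be the lower central series. We prove by descending induction on $j$:

$(*_j)$ For $A\in\mathcal A$, a sum of $m$ vectors fixed by $A\Gamma_j$-conjugates of $A$ can be killed in a bounded number of moves, using only such conjugates.

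For $j=c+1$, one move suffices. In general, let the vector be $y_1+\dots+y_m$, with $y_i$ fixed by the conjugate $A_i$. The group $H=A\Gamma_{j+1}$ is normal in $A\Gamma_j$, so $H=A_i\Gamma_{j+1}$ for all $i$. Kill $y_1$ by $(*_{j+1})$, using $d$ moves in $H$. These turn $y_2$ into a sum of $2^d$ vectors fixed by $H$-conjugates of $A_2$. Kill this sum by $(*_{j+1})$, and continue.

The same procedure, with $H=\Gamma$, deduces the lemma from $(*_1)$. ∎

Let $\lambda$ be a cocharacter of $T$, and let $N=U(\lambda)$ be generated by the $U_\beta$ with $\langle\beta,\lambda\rangle>0$. For $x\in N$, the map $x(t)=\lambda(t)x\lambda(t)^{-1}$ extends polynomially to $k$, with $x(0)=1$.

Let $\mathcal P$ be the group of maps
$$g:k\to N,\qquad g(t)=\prod_\beta u_\beta(p_\beta(t)),\qquad p_\beta\in k[t],\quad\deg p_\beta\le\langle\beta,\lambda\rangle .$$
The limit $\operatorname{lead}(g)=\lim_{t\to\infty}\lambda(t)^{-1}g(t)\lambda(t)$ defines a homomorphism $\mathcal P\to N$, invariant under translation of $t$. It kills constant maps and sends $x(\cdot)$ to $x$. Let $\mathcal P_0$ be its kernel.

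Let $k$ act on $\mathcal P$ by translation. Inside $\mathcal P\rtimes k$, put
$$\Gamma=\mathcal P_0\rtimes k,\qquad A_x=x(\cdot)\,k\,x(\cdot)^{-1}.$$
The elements of $A_x$ are $a_x(h)=(x(t)x(t+h)^{-1},h)$, so $A_x\subset\Gamma$.

The group $\Gamma$ is nilpotent. Indeed, the weight filtration of $N$ gives a central series of $\mathcal P$. Its factors are spaces of polynomials of bounded degree, on which translations act unipotently.

For a $G$-module $X$, the group $\Gamma$ acts on functions $k\to X$ by $((g,h)\varphi)(t)=g(t)\varphi(t+h)$. Call $v\in X$ *adapted* if $v=\sum x_iy_i$, where $x_i\in N$ and the $y_i$ are eigenvectors of $\lambda(k^\times)$ with a common character $\nu$. Put
$$\varphi_v(t)=\sum_i x_i(t)y_i .$$
For $t\ne0$ this equals $\nu(t)^{-1}\lambda(t)v$. The $i$-th term is fixed by $A_{x_i}$. So $\varphi_v$ has finite depth for the family of $\Gamma$-conjugates of the $A_{x_i}$.

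This gives a short proof of a form of the contraction principle of [PS].

**Lemma 2.2.** If an adapted vector $v$ lies in a submodule $V$, then $\varphi_v(0)\in V$.

*Proof.* Modulo $V$, the function $\varphi_v$ has finite support and finite depth. No nonzero function of finite support is fixed by a conjugate of any $A_x$. So $\varphi_v$ is zero modulo $V$. ∎

Elements of $\operatorname{Ind}_H^G\tau$ have finite support in $G/H$.

**Lemma 2.3.** Let $\mathbf H\subset\mathbf G$ be a smooth closed $k$-subgroup, $H=\mathbf H(k)$, and $\tau$ any $H$-module. Let $V\subset X$ be a submodule and $\psi:V\to\operatorname{Ind}_H^G\tau$ a $G$-map. Let $v=\sum x_iy_i\in V$ be adapted, and $z\in\operatorname{supp}\psi(v)$. Then for some $i$, $g\in\mathcal P_0$ and $h\in k$, the point
$$x_i(t)^{-1}g(t)\lambda(t+h)z$$
is independent of $t\ne-h$.

*Proof.* Let $\mathcal C$ be the set of rational maps $\mathbb A^1\dashrightarrow\mathbf G/\mathbf H$ of the form $g(t)\lambda(t+h)z'$, with $(g,h)\in\Gamma$ and $z'\in\operatorname{supp}\psi(v)$. Consider functions $k\to\operatorname{Ind}_H^G\tau$ modulo those that vanish for almost all $t$. For $c\in\mathcal C$, let $R_c$ consist of the functions whose value at $t$ is supported at $c(t)$ for almost all $t$.

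Distinct members of $\mathcal C$ agree at only finitely many $t$. So the sum of the $R_c$ is direct, and $\Gamma$ permutes the summands. The function $\psi\varphi_v$ lies in this sum and has a nonzero component at $c_0(t)=\lambda(t)z$.

Project it to $\bigoplus_{c\in\Gamma c_0}R_c$. By finite depth, this module contains a nonzero vector fixed by some $A_{x_i}$. That vector has finitely many components, so some $c\in\Gamma c_0$ is fixed by infinitely many elements of $A_{x_i}$. The rational map $x_i(t)^{-1}c(t)$ is then invariant under infinitely many translations, hence constant. ∎

## 3. Restriction to parabolic fibres

**Proposition 3.1 (locality).** Let $\tau$ be a $G_J$-module on which the centre acts by scalars, and let $\tau'$ be any $P_J$-module. Let $V\subset\operatorname{Ind}_{P_J}^G\tau$ be a submodule. Every $G$-map $\psi:V\to\operatorname{Ind}_{P_J}^G\tau'$ satisfies $\operatorname{supp}\psi(v)\subset\operatorname{supp}v$.

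*Proof.* After translation, both supports lie in the open cell $N_J^-P_J/P_J$, which we identify with $N_J^-$. Choose $\lambda$ central in $G_J$ with $U(\lambda)=N_J^-$. Then $v=\sum x_i\otimes y_i$ is adapted, with $x_i\in\operatorname{supp}v$.

For $z\in\operatorname{supp}\psi(v)$, Lemma 2.3 says that some $x_i(t)^{-1}g(t)z(t+h)$ is constant. Applying $\operatorname{lead}$ gives $z=x_i$. ∎

In particular, the value of $\psi(v)$ at a point depends only on the value of $v$ there.

Write $M(\theta)=\operatorname{Ind}_{P_J}^GM_J(\theta)$, and let $r_J:M(\theta)\to M_J(\theta)$ be evaluation at the base point. For a subquotient $Y=V/V'$ of $M(\theta)$, put
$$r_JY=r_J(V)/r_J(V').$$
This is a subquotient of $M_J(\theta)$, and these restrictions are transitive in $J$. There is a natural map $Y\to\operatorname{Ind}_{P_J}^Gr_JY$ whose values at the base point fill $r_JY$.

**Corollary 3.2.**

(a) $r_JY\ne0$ if and only if $Y$ has a nonzero map to some module induced from $P_J$.

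(b) If $Y$ is simple, then $r_JY$ is simple or zero.

(c) Let $\tau$ be a simple $G_J$-module on which the centre acts by scalars. Any two nonzero submodules of $\operatorname{Ind}_{P_J}^G\tau$ have nonzero intersection.

(d) If $J\ne\Delta$, no nonzero submodule of a module induced from $P_J$ is polynomial.

*Proof.* (a) One direction uses the natural map. Conversely, if $r_JV=r_JV'$, locality shows that a map killing $V'$ vanishes at the base point, hence everywhere.

(b) Let $\tau=r_JY$ and suppose $0\ne\tau_0\subsetneq\tau$. Then $Y$ embeds in both $\operatorname{Ind}\tau$ and $\operatorname{Ind}(\tau/\tau_0)$. The resulting map from the second copy to the first violates locality at any vector whose value at the base point lies in $\tau_0\setminus0$.

(c) Suppose $V_1\cap V_2=0$ with both nonzero. Choose $v_i\in V_i$ with the same nonzero value at the base point. The projection $V_1\oplus V_2\to V_1$ violates locality at $v_1-v_2$.

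(d) A nonzero submodule meets the $N_J^-$-submodule of vectors supported on the open cell. The latter has no nonzero $N_J^-$-fixed vector, and $N_J^-$ is conjugate into $U$. ∎

## 4. The main step

**Theorem 4.1.** A subquotient $Y=V/V'$ of $M(\theta)$ is polynomial if and only if $r_JY=0$ for every $J\ne\Delta$.

Necessity follows from Corollary 3.2(a),(d). For the rest of this section, assume that all proper restrictions vanish.

### Step 1. A moving lemma

*For each proper closed subset $\Sigma\subset G/B$, every element of $Y$ has a representative vanishing on $\Sigma$.*

Suppose not. Choose a minimal proper closed $\Sigma$ with $V|_\Sigma\ne V'|_\Sigma$. Its stabilizer $H$ is closed in $G$. So $H=\mathbf H(k)$, where the Zariski closure $\mathbf H$ is a smooth $k$-subgroup. For $v\in V$, let $\psi(v)_{gH}$ be the class of $v|_{g\Sigma}$ in $V|_{g\Sigma}/V'|_{g\Sigma}$.

We first show that $\psi(v)$ has finite support. Otherwise its support, as a subspace of $\mathbf G/\mathbf H$, has an infinite irreducible component $C$. The set $\Sigma'=\bigcap_{gH\in C}g\Sigma$ is properly contained in a translate of $\Sigma$. By minimality, some $v'\in V'$ agrees with $v$ on $\Sigma'$. Each point of $\operatorname{supp}(v-v')$ lies in $g\Sigma$ only for $gH$ in a proper closed subset of $C$. Hence $v-v'$ vanishes on $g\Sigma$ for some $gH\in C$, a contradiction.

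We obtain a nonzero map $\psi:Y\to\operatorname{Ind}_H^G(V|_\Sigma/V'|_\Sigma)$. We will show that $H$ lies in a proper parabolic $k$-subgroup. By induction in stages, this contradicts Corollary 3.2(a).

Choose $\lambda$ with $U(\lambda)=U^-$, and $v$ such that $\operatorname{supp}\psi(v)$ contains the base point. For $g$ in a nonempty open subset of $G$, the vector $gv$ lies in $F[U^-]e$ and is adapted. Lemma 2.3, with $z=gH$, shows that all points $\lambda(t)gH$ lie in one $U^-$-orbit. Thus $gHg^{-1}$ meets $U^-\lambda(t)$ for every $t\ne0$.

Work over $\bar k$. The group $g\mathbf Hg^{-1}\cap\mathbf U^-\lambda(\mathbb G_m)$ contains a one-dimensional torus, which is $\mathbf U^-$-conjugate to $\lambda(\mathbb G_m)$. Hence $g^{-1}\mathbf B^-g$ is the Borel subgroup $P_{\mathbf G}(\lambda')$ attached to a cocharacter $\lambda'$ of $\mathbf H$ that is $\mathbf G$-conjugate to $\lambda$.

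Such cocharacters form finitely many $\mathbf H^\circ$-conjugacy classes, because each can be conjugated into a fixed maximal torus. So for one of them, the $\mathbf H^\circ$-orbit of $P_{\mathbf G}(\lambda')$ is dense in the flag variety. The multiplication map
$$U_{\mathbf H}(-\lambda')\times(\mathbf H\cap P_{\mathbf G}(\lambda'))\to\mathbf H$$
is an open immersion [CGP, Prop. 2.1.8]. The orbit therefore has dimension $\dim U_{\mathbf H}(-\lambda')$, and it follows that $\mathbf H\supset U_{\mathbf G}(-\lambda')$.

Conjugating by $\mathbf H^\circ$, we may assume that $\lambda'$ lands in a maximal torus $\mathbf S$ of $\mathbf H$ defined over $k$. Since $\lambda'$ is regular, $\mathbf T'=Z_{\mathbf G}(\mathbf S)$ is a maximal $k$-torus of $\mathbf G$. The closure of $\Sigma$ is a union of $U_{\mathbf G}(-\lambda')$-orbits. These are Bruhat cells, so the closure is $\mathbf T'$-stable.

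The smooth $k$-group generated by $\mathbf H$ and $\mathbf T'$ thus contains a Borel subgroup over $\bar k$ and stabilizes a nonempty proper closed subset. It is the required proper parabolic. This proves Step 1.

### Step 2. Long root groups

*Let $\gamma$ be the highest root of a component of $\Phi$, let $Z=U_{-\gamma}$, and let $y\in Y$. Then a power of $\omega_Z$ kills $F[G]y$.*

We will choose $\lambda$ central in some $G_J$, with $N=U(\lambda)=N_J^-$. Let $O=NP_J/B$, an open subset of $G/B$, and let $\pi:O\to N$ be the projection. A vector $v$ supported in $O$ is adapted, with $x_i\in\pi(\operatorname{supp}v)$. By Lemma 2.2, all representatives of $y$ supported in $O$ give the same function $\varphi:k\to M(\theta)/V'$. It satisfies $\varphi(1)=y$.

**Case 1: $\operatorname{char}k\ne2$, or the component is not of type $C_n$ ($n\geq1$).**

Take $\lambda=-\gamma^\vee$. There are a vector space $W$, a bilinear form $b$ on $W$, and coordinates $N=W\times k$ such that $Z=0\times k$ and
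$$(w,z)(w',z')=(w+w',\,z+z'+b(w,w')),\qquad (w,z)(t)=(tw,t^2z).$$

The polynomial $q(w,z)=2z-b(w,w)$ is nonzero. This is clear if $\operatorname{char}k\neq2$. Outside type $C_n$, the root $\gamma$ is a sum of two long roots with structure constant $\pm1$. So $b$ is not symmetric, and in characteristic 2 this implies $b(w,w)\not\equiv0$.

Here $\mathcal P_0$ consists of the maps $t\mapsto(w,z_0+z_1t)$. The constants $\zeta(c)=(0,c)$ form a central copy of $Z$ in $\Gamma$. The quotient $\Gamma/Z$ is a vector space on which the commutator pairing is bilinear. For $x=(w,z)$ we compute
$$x(t)x(t+h)^{-1}=\big(-hw,\ -q(x)ht+h^2(b(w,w)-z)\big).$$
This formula has two consequences.

* The group $A_xZ$ is abelian, and each $\Gamma$-conjugate of $A_x$ has the form $A_x^c=\{a_x(h)\zeta(ch):h\in k\}$ for some $c\in k$.
* We have $[a_x(h),a_{x'}(h')]=\zeta(\pm q(x^{-1}x')hh')$. To see this, conjugate by $x(\cdot)^{-1}$ to reduce to $x=1$.

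By Step 1, choose representatives $v,v'$ of $y$, supported in $O$, such that
$$q(x^{-1}x')\ne0\quad\text{for all }x\in\pi(\operatorname{supp}v),\ x'\in\pi(\operatorname{supp}v').\tag{1}$$
Then $\varphi$ has two decompositions. The first has $m$ terms, fixed by conjugates of the $A_x$. The second has $m'$ terms, fixed by conjugates of the $A_{x'}$.

We claim that any vector $\varphi$ with two such decompositions is killed by $\omega_Z^n$, with $n$ bounded in terms of $m$ and $m'$. We proceed in three stages.

(i) Suppose $\varphi$ is fixed by a conjugate $A'$ of some $A_{x'}$, and $\varphi=\sum_{c\in C}\varphi_c$, where $|C|\le m$ and $\varphi_c$ is fixed by $A_x^c$ for a single $x$. By (1), conjugation by $A'$ induces every translation of the parameter $c$. Choose $a'\in A'$ that moves $C$ to a set $C'$ disjoint from $C$. Then
$$\sum\varphi_c-\sum a'\varphi_c=0$$
is a relation among vectors fixed by distinct groups $A_x^d$, $d\in C\cup C'$. Fix $c\in C$ and apply the product of the commuting operators $a_x(h_d)\zeta(dh_d)-1$ for $d\ne c$. This gives
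$$\prod_{d\ne c}\big(\zeta((d-c)h_d)-1\big)\varphi_c=0$$
for arbitrary $h_d\in k$. Hence $\omega_Z^{2m-1}\varphi=0$.

(ii) Now allow an arbitrary second decomposition, still with a single $x$ in the first. Induct, for all $m$ at once, on the depth of $\varphi$ for the second family. This depth is bounded by Lemma 2.1. Choose $A'$ so that every $(a'-1)\varphi$ has smaller depth. These vectors have first decompositions with at most $2m$ terms, so a bounded power $\omega_Z^n$ kills them all. Since $Z$ is central, each vector in $\omega_Z^n\varphi$ is fixed by $A'$ and has a first decomposition with $m$ terms. Apply (i).

(iii) In general, make the same induction on depth for the first family, for all $m'$ at once. It reduces the claim to a vector fixed by one conjugate of one $A_x$, which is covered by (ii).

Evaluating at $t=1$ gives $\omega_Z^ny=0$, with $n$ depending only on the sizes of the two supports.

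**Case 2: $\operatorname{char}k=2$ and the component has type $C_n$.**

We arrange that $N$ is a vector group containing $Z$, with $x(t)=tx$.

If $k$ is perfect, take the cocharacter acting with weight 2 on the opposite Siegel radical, and compose it with $t\mapsto\sqrt t$. The construction of $\Gamma$ and Lemma 2.2 apply unchanged.

If $k$ is imperfect, our standing assumption gives a cocharacter that pairs oddly with $\gamma$. Its class modulo the coroot lattice contains an antidominant $\lambda$ whose pairings with all roots lie in $\{0,\pm1\}$. As $\gamma$ pairs evenly with all coroots, $\langle\gamma,\lambda\rangle=-1$.

Now $\Gamma=N\times k$ is abelian and $A_x=\{(-hx,h)\}$. Let $d=\dim N$. By Step 1, choose successively representatives $v_0,\dots,v_d$ of $y$, supported in $O$, such that
$$x_1-x_0,\dots,x_d-x_0\text{ is a basis of }N\text{ whenever }x_s\in\pi(\operatorname{supp}v_s)\text{ for all }s.\tag{2}$$
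For each $s$, the ideal $\prod_{x_s}\omega_{A_{x_s}}F[\Gamma]$ kills $\varphi$. The sum of these $d+1$ ideals contains the product, over all tuples $(x_0,\dots,x_d)$, of the ideals $\sum_s\omega_{A_{x_s}}F[\Gamma]$. By (2), each factor contains $\omega_N$. Again $\omega_Z^ny=0$, with $n$ depending only on the sizes of the supports.

**Uniformity.** Fix a tuple of representatives of $y$. The elements $g\in G$ for which the translated tuple is supported in $O$ and satisfies (1), respectively (2), form an open set. By Step 1 these open sets cover $G$, so finitely many of them do. Hence one power of $\omega_Z$ kills every $gy$. This proves Step 2.

### Step 3. The group $U$

Say that a subgroup $H$ *acts nilpotently* if a power of $\omega_H$ kills $F[G]y$. This property is invariant under conjugation. It passes from $H_1$ and $H_2$ to $H_1H_2$ when one normalizes the other. By Step 2, all long root groups act nilpotently.

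Every short root is conjugate to $a+b$, where $a$ and $b$ are the long and short simple roots of a subsystem $B_2$ or $G_2$. Let $N'$ be generated by the positive root groups of this subsystem other than $U_b$. Let $Z'=1$ for $B_2$, and $Z'=U_{2a+3b}$ for $G_2$.

Then $N'/Z'$ is a vector group. In it, $u_b(c)U_au_b(-c)$ is the line through $(1,\pm c,\pm c^2)$, respectively $(1,\pm c,\pm c^2,\pm c^3)$. Finitely many such lines span. So $N'$ acts nilpotently, and hence so does $U_{a+b}$.

Finally, $U$ is built from root groups along a normal series, so it acts nilpotently. Theorem 4.1 follows. ∎

## 5. Polynomial modules and the classification

A function from $k$ to a vector space is *polynomial* if, for some $n$, all its $n$-fold additive differences vanish. A polynomial function of finite support is zero. Products of embeddings are polynomial functions. For part (a) of the next lemma, compare [DTV, §9].

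**Lemma 5.1.** Let $\Omega\supset F$ be a field.

(a) A character $\chi:k^\times\to\Omega^\times$ that extends to a polynomial function on $k$ is a product of embeddings into an extension of $\Omega$.

(b) A nonempty product of embeddings $k\to\Omega$ is a nontrivial character. If it is $F$-valued, so is each factor.

(c) In characteristic zero, the factors are unique up to order.

*Proof.* (a) For $a\ne0$, the identity $\chi(at)=\chi(a)\chi(t)$ also holds at $t=0$. Let $d$ be the degree of $\chi$; we may assume $d>0$. The $d$-th difference of $\chi$ is a nonzero multi-additive form $D$ with
$$D(at_1,\dots,at_d)=\chi(a)D(t_1,\dots,t_d).$$
So the elements $a^{\otimes d}-\chi(a)$ generate a proper ideal of $\Omega\otimes_{\mathbb Z}k^{\otimes d}$. Reduce modulo a maximal ideal containing it.

(b) A nonempty product $\prod\sigma_i$ is a polynomial function vanishing at 0, so it cannot equal 1 everywhere else.

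Suppose $\sigma_1(a)\notin F$. Choose a valuation of $\Omega$ that is trivial on $F$ and negative on $\sigma_1(a)$. Choose a nonconstant polynomial $f$ over the prime field that does not vanish at the residue of any integral $\sigma_i(a)$. Then $\prod\sigma_i(f(a))$ has negative valuation, so it is not in $F$.

(c) The values at $a+n$, $n\in\mathbb Z$, determine the polynomial $\prod(X+\sigma_i(a))$. Take $a$ separating the finitely many embeddings involved. ∎

**Lemma 5.2.** Let $Y$ be polynomial, $y\in Y$, and $O\subset G$ nonempty and open with $TO=O$. Then $Oy$ spans $F[G]y$.

*Proof.* List the negative roots and then the positive roots as $\beta_1,\dots,\beta_m$. For $g\in G$, the function $\prod u_{\beta_i}(t_i)\,gy$ is polynomial in each $t_i$. Modulo the span of $Oy$, it vanishes on a nonempty open subset of $k^m$. Taking one variable at a time, it vanishes everywhere, in particular at 0. ∎

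Suppose $I(\mu)=\Delta$. Let $G^{sc}$ be the group of $k$-points of the simply connected cover of the derived group. On its torus, write $\mu=\prod_i\sigma_i\circ\xi_i$ with fundamental weights $\xi_i$. Form the tensor product of the $\sigma_i$-twists of the simple rational modules $V(\xi_i)$.

Let $t\in T$ act on a tensor of vectors of weights $\xi_i-\beta_i$ by $\mu(t)\prod\sigma_i(\beta_i(t))^{-1}$. This agrees with the action of the torus of $G^{sc}$ and is compatible with conjugation. It therefore defines a finite-dimensional polynomial $G$-module. Let $L(\mu)$ be a simple quotient of the submodule generated by the highest vector. These are the modules familiar from [BT].

**Lemma 5.3.** Let $E$ be a simple polynomial module. Then $E^U\to E_{U^-}$ is an isomorphism of simple $T$-modules. Identify them with a quotient field $\Omega$ of $F[T]$, on which $T$ acts by $\mu:T\to\Omega^\times$. Then each $\mu\circ\alpha^\vee$, $\alpha\in\Delta$, is a product of embeddings into an extension of $\Omega$. If $\Omega=F$, then $E\cong L(\mu)$.

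*Proof.* Both spaces are nonzero, by nilpotence. By Lemma 5.2 with $O=U^-B$, every nonzero $T$-submodule of $E^U$ generates $E$ under $U^-$, so it surjects onto $E_{U^-}$. This proves the first assertion.

For a suitable representative $\dot s_\alpha$, we have $u_\alpha(t)\dot s_\alpha\in U_{-\alpha}\alpha^\vee(t)U_\alpha$ for $t\ne0$. Apply this element to a nonzero vector of $E^U$ and project to $E_{U^-}$. This shows that $\mu\circ\alpha^\vee$ extends to a polynomial function, so Lemma 5.1 applies.

Finally, let $E,E'$ have highest vectors $v,v'$ of the same $F$-valued weight. The submodule generated by $(v,v')$ is $F[U^-](v,v')$. Its image in $(E\oplus E')_{U^-}=F^2$ is a line. So it is proper, and is the graph of an isomorphism. ∎

In characteristic zero, $L(\mu)=\bigotimes_\sigma V(\mu_\sigma)^\sigma$. Indeed, distinct embeddings are linearly independent, so $G^{sc}$ has dense image in the corresponding product of groups over $F$.

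For $J\subset K\subset I(\mu)$, the $G_J$-submodule of $L_K(\mu)$ generated by the highest vector is fixed by $N_J\cap G_K$. It has only one line fixed by $U\cap G_J$, so it is $L_J(\mu)$. This gives compatible surjections $M(\mu)\to X_J(\mu)\to X_K(\mu)$.

Write $2\rho^\vee$ for the sum of the positive coroots.

**Proposition 5.4.** A simple polynomial subquotient $E=V/V'$ of $M(\theta)$ is isomorphic to some $L(\mu)$. The character $\chi=(\theta/\mu)\circ2\rho^\vee$ is polynomial. If $\chi=1$, then $V=M(\theta)$ and $\mu=\theta$.

*Proof.* Take $\lambda=-2\rho^\vee$, and let $\ell:V\to E_{U^-}=\Omega$ be the projection. By Lemma 5.2, $V\cap F[U^-]e$ surjects onto $E$. Choose $v=\sum c_ix_ie$ in this intersection with $\ell(v)\ne0$.

Since $\ell$ is $U^-$-invariant, finite depth of $\varphi_v$ shows that $\ell\varphi_v$ is a polynomial function. For $t\neq0$ it equals $\chi(t)\ell(v)$. So $\chi$ is a product of embeddings into an extension of $\Omega$.

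The character $\theta\circ2\rho^\vee$ is $F$-valued, and is the product of $\chi$ and positive powers of all the $\mu\circ\alpha^\vee$. By Lemma 5.1(b), all embeddings involved are $F$-valued. The centre acts on $E$ by $\theta$, and a power of each $t\in T$ lies in the group generated by the centre and the coroots. Hence $\mu$ is $F$-valued, and $E\cong L(\mu)$.

If $\chi=1$, then $\ell\varphi_v$ is constant. So $\varphi_v(0)=(\sum c_i)e$ lies in $V$ and has nonzero image in $E$. ∎

**Proof of A(1).** Let $E$ be a simple subquotient. Choose $J$ minimal with $r_JE\ne0$. By Corollary 3.2(b) and Theorem 4.1 for $G_J$, the module $r_JE$ is simple and polynomial. So it is some $L_J(\mu)$, and $E$ embeds in $X_J(\mu)$. By Corollary 3.2(c), $E$ is the socle.

For uniqueness, we first show:
$$r_KX_J(\mu)=0\quad\text{if }J\not\subset K.\tag{3}$$
Take $\alpha\in J\setminus K$. As $L_J(\mu)$ is finite-dimensional, the kernel of $M(\mu)\to X_J(\mu)$ contains a nonzero combination of the vectors $u_{-\alpha}(c)e$. After translation by $U_{-\alpha}$, this combination involves $c=0$. Its image under $r_K$ is then a nonzero multiple of $e$. This proves (3).

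Suppose $E$ embeds in both $X_J(\mu)$ and $X_K(\mu')$. Corollary 3.2(a) and (3) give $J=K$. Locality then gives a nonzero map $L_J(\mu)\to L_J(\mu')$, so $\mu=\mu'$. ∎

**Proof of A(3).** Apply $r_J$ to a composition series. Each factor $E$ becomes simple or zero. If $r_JE\cong L_J(\mu)$, then $E\cong E_J(\mu)$. Conversely, locality shows that $r_JE_J(\mu)$ surjects onto $L_J(\mu)$ when $E_J(\mu)\ne0$. ∎

**Proof of Theorem B.** The simple modules in question are the simple quotients of $M(\theta)$, and at least one exists. Embed such a module $E$ in $X_J(\mu)$.

A $U$-fixed vector of $X_J(\mu)$ is supported at the base point, since all other $U$-orbits on $G/P_J$ are infinite. Thus $E$ contains the highest vector of $L_J(\mu)$. It follows that $\mu=\theta$ and $E=X_J(\theta)$. This simple module surjects onto $X_{I(\theta)}(\theta)$, so the two are isomorphic. Finally, $M(\theta)\to X_{I(\theta)}(\theta)$ is injective exactly when $I(\theta)=\varnothing$. ∎

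## 6. Characteristic zero

In this section both fields have characteristic zero. Put $R=F[U^-]$, $\omega=\omega_{U^-}$ and $\lambda=-2\rho^\vee$.

Let $Y=V/V'$ be a polynomial subquotient of $M(\theta)$. Write $V\cap Re=\mathfrak ae$ and $V'\cap Re=\mathfrak a'e$. By Lemma 5.2, $Y=\mathfrak a/\mathfrak a'$. Conjugation by $t\in T$ on $R$ induces the action $t*y=\theta(t)^{-1}ty$ on $Y$. Let $Y^{(d)}$ be the image of $\mathfrak a\cap\omega^d$.

We use the Artin–Rees property of a finitely generated nilpotent group $D$ [P, Ch. 11]. The ring $F[D]$ is Noetherian, and for finitely generated modules $X'\subset X$ and any $m$, we have $\omega_D^sX\cap X'\subset\omega_D^mX'$ for large $s$.

**Lemma 6.1.** We have $Y=\bigoplus_{d\ge0}Y_d$, where $\lambda(n)*$ acts on $Y_d$ by $n^{2d}$ for positive integers $n$. Moreover $Y^{(d)}=\bigoplus_{d'\ge d}Y_{d'}$. So $Y_d$, with the action $*$, is a $T$-subquotient of $\omega^d/\omega^{d+1}$.

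*Proof.* Let $a\in\mathfrak a$ represent $y$. Choose $D\subset U^-$, generated by finitely many root elements, with $a\in F[D]$. Let $X$ be the image of $F[D]$ in $R/\mathfrak a'$. The module $X\cap Y$ is finitely generated, hence killed by a power of $\omega_D$. By Artin–Rees, it injects into $X/\omega_D^sX$ for some $s$.

Conjugation by $\lambda(n)$ raises a generator $u_\beta(c)$ to the power $n^{\langle\beta,\lambda\rangle}$. By the binomial theorem, $\lambda(n)a\lambda(n)^{-1}$ is a polynomial in $n$ modulo $\omega_D^s$. Hence
$$\lambda(n)*y=\sum_{j\le m}n^jy_j$$
for some $m$ and some $y_j\in Y$. Multiplicativity gives $\lambda(n)*y_j=n^jy_j$.

Suppose $y\in Y^{(m+1)}$. Repeat the argument with $a\in\omega^{m+1}$, and with $D$ large enough that $a\in\omega_D^{m+1}$. For $x\in D$, the polynomial $x(n)-1$ has no constant term. So the polynomial $\lambda(n)*y$ is divisible by $n^{m+1}$, and $y=0$.

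Thus the filtration is separated. The lemma follows, because $\lambda(n)$ acts by $n^{2d}$ on $\omega^d/\omega^{d+1}$, which is a quotient of $(F\otimes(U^-)^{\mathrm{ab}})^{\otimes d}$. ∎

Put $C=F\otimes_{\mathbb Q}k^{\otimes d}$. The last tensor power is a finite sum of copies of $C$, indexed by sequences $(\alpha_1,\dots,\alpha_d)$ of simple roots. On such a copy, $t$ acts by multiplication by $\alpha_1(t)^{-1}\otimes\dots\otimes\alpha_d(t)^{-1}$. In particular, $\lambda(c)$ acts by $(c^2)^{\otimes d}$.

These elements generate the algebra $S=C^{\mathfrak S_d}$ of symmetric tensors. Indeed, replacing $c$ by $c+n$ and interpolating in $n\in\mathbb Z$ gives the elements $\sum_i1\otimes\dots\otimes c\otimes\dots\otimes1$, which generate $S$. The ring $C$ is integral over $S$.

**Proposition 6.2.**

(a) There is $d_0$, depending only on $\theta$, such that $Y^{(d_0)}=0$. In particular $\omega_U^{d_0}Y=0$.

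(b) If $\operatorname{trdeg}_{\mathbb Q}k<\infty$, then $\dim Y<\infty$.

(c) If $Y\cong L(\mu)$, then $\theta/\mu=\prod_j\sigma_j\circ\alpha_j$ for some embeddings $\sigma_j:k\to F$ and simple roots $\alpha_j$.

*Proof.* (a) Regard $Y$ as an $F[k^\times]$-module through the untwisted action of $\lambda$, and put $\nu=\theta\circ\lambda$. A prime in the support of $Y_d$ is the kernel of a character $\chi$ with values in an algebraically closed field $\Omega\supset F$. By integrality,
$$\chi=\nu\,(\sigma_1\cdots\sigma_d)^2$$
for some embeddings $\sigma_j:k\to\Omega$.

The longest element of the Weyl group inverts $\lambda$. So $\chi^{-1}$ defines a prime in the support of some $Y_{d'}$. Therefore
$$\nu^{-2}=(\sigma_1\cdots\sigma_d\,\sigma'_1\cdots\sigma'_{d'})^2 .$$
By Lemma 5.1, $d$ is bounded in terms of $\theta$, and the $\sigma_j$ belong to a fixed finite set of $F$-valued embeddings.

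(b) We have just shown that each $Y_d$ is supported at finitely many maximal ideals $\mathfrak m$ of $S$, all with residue field $F$. It suffices to prove that $C_{\mathfrak m}$ is a Noetherian $S_{\mathfrak m}$-module. For then each $(Y_d)_{\mathfrak m}$ is Noetherian and supported at the closed point, hence finite-dimensional.

The ring $C$ is a filtered colimit of étale algebras over a polynomial ring in finitely many variables over $F$. Its local rings have the same strict henselizations as local rings of that polynomial ring, so they are Noetherian. The ring $C_{\mathfrak m}$ is semilocal, hence Noetherian.

Embed $C_{\mathfrak m}$ in $\prod_{w\in\mathfrak S_d}C_{\mathfrak m}$ by $\iota(c)=(wc)_w$. The image is fixed by the semilinear action $(w'f)_w=w'f_{w'^{-1}w}$. Averaging shows that every $S_{\mathfrak m}$-submodule $\mathfrak b$ equals $\iota^{-1}(C_{\mathfrak m}\iota(\mathfrak b))$. This gives the ascending chain condition.

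(c) The highest vector lies in some $Y_d$, so $\mu/\theta$ is a $T$-subquotient of one copy of $C$. It defines a character of the subalgebra of $C$ generated by the action of $T$. This subalgebra contains $S$, so the character extends to $C$. ∎

**Proof of D(3).** Induct on $|\Delta|$. In an ascending or descending chain of submodules $V_n$, all proper restrictions are eventually constant. Discard finitely many terms so that they are constant throughout.

By Theorem 4.1 and Proposition 6.2(a), $\omega_U^{d_0}$ kills the quotient of any two terms. It therefore kills $\bigcup V_n/\bigcap V_n$. This module is finite-dimensional by Proposition 6.2(b), so the chain stabilizes. ∎

**Proof of A(2).** The first assertion is Corollary 3.2(c). In cross characteristic, the second follows from the finite length proved in §7.

In characteristic zero, induct on $|\Delta|$; we may assume $J\ne\Delta$. For $J\subset K\subsetneq\Delta$, the module $X_J(\mu)$ is induced from its analogue for $G_K$, which has a simple socle. Induce these socles to $G$ and let $V$ be their intersection. By Corollary 3.2(c), $V\neq0$.

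Let $0\ne V'\subset V$ be a submodule. Then $r_K(V/V')=0$ for all $K\ne\Delta$, by construction if $J\subset K$ and by (3) otherwise. Hence $V'$ contains $F[G]\omega_U^{d_0}V$. This last module is nonzero by Corollary 3.2(d), so it is simple. ∎

## 7. Proof of Theorem C

**Lemma 7.1.** Let $\theta$ be plain with $I(\theta)=\Delta$. If $V/V'$ is a nonzero polynomial subquotient of $M(\theta)$, then $V=M(\theta)$.

*Proof.* Passing to a simple subquotient, we may assume $V/V'=L(\mu)$. We show that $\chi=1$ in Proposition 5.4.

Under (P1), the product of the polynomial characters $\chi$ and $\mu\circ2\rho^\vee$ is trivial. So $\chi=1$ by Lemma 5.1(b).

Under (P2) or (P3), Proposition 6.2(c) gives $\mu_\sigma\le\theta_\sigma$ for all $\sigma$. Under (P3), each $\theta_\sigma$ is minimal among dominant weights, so equality holds.

Assume (P2). Since $Y^{(d_0)}=0$, the module $Y=L(\mu)$ embeds in $R/(\mathfrak a'+\omega^{d_0})$. Choose $v=\sum c_ix_ie\in\mathfrak ae$ and a linear form $f$ on $Re$ such that $f$ kills $(\mathfrak a'+\omega^{d_0})e$ and $f(v)\ne0$. Choose a number field $k_0\subset k$ that contains the coordinates of the $x_i$ and separates the embeddings occurring in $\theta$ and $\mu$.

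Put $\mathbf H=\operatorname{Res}_{k_0/\mathbb Q}\mathbf G^{sc}$. Then $\mu\le\theta$ are dominant weights of $\mathbf H_F$, and $L(\mu)$ is its simple module of highest weight $\mu$.

As $f$ kills $\omega^{d_0}e$, the function $u\mapsto f(ue)$ is a polynomial in the rational coordinates of $U^-(k_0)$. So $g\mapsto f(ge)$ extends to a regular function on the big cell of $\mathbf H_F$, transforming by $\theta$ under right translation by the Borel subgroup. The Casimir operator acts on this function, and on its right translates, by $(\theta,\theta+2\rho)$.

For $g$ in a dense open subset of $\mathbf H(\mathbb Q)$, the sum $\sum c_if(gx_ie)=f(gv)$ is a nonzero matrix coefficient of $L(\mu)$. Hence $(\mu,\mu+2\rho)=(\theta,\theta+2\rho)$. For dominant weights $\mu\le\theta$, this forces equality. ∎

Plainness passes to Levi subgroups, so we may prove Theorem C by induction on $|\Delta|$. Put $I=I(\theta)$.

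Consider a finite strict chain of submodules of $M(\theta)$. To each successive quotient $Y$, assign a minimal $K$ with $r_KY\ne0$. Then $r_KY$ is polynomial by Theorem 4.1. If $K\ne\Delta$, induction and Corollary 3.2(d) show that $M_K(\theta)$ has one polynomial composition factor when $K\subset I$, and none otherwise. So each $K\neq\Delta$ is assigned at most once, and only if $K\subset I$.

If $I=\Delta$, Lemma 7.1 shows that $\Delta$ is also assigned at most once. So the length is at most $2^{|I|}$.

If $I\ne\Delta$, every chain has at most $2^{|I|}$ non-polynomial quotients. Inducing a composition series of $M_I(\theta)$ gives a chain with $2^{|I|}$ quotients $\operatorname{Ind}_{P_I}^G\tau$, none of them polynomial. Suppose one of these has a nonzero proper submodule $V$. Then $V$ is not polynomial, so the count forces $(\operatorname{Ind}\tau)/V$ to be polynomial. The simple $G_I$-module $\tau$ generates this quotient, so it embeds in it. Thus $\tau$ is polynomial, and $\tau=L_I(\theta)$. This contradicts Theorem B. So again the length is at most $2^{|I|}$.

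Each $X_J(\theta)$ with $J\subset I$ now has finite length, and hence a simple socle. These $2^{|I|}$ socles are pairwise non-isomorphic, so they are exactly the composition factors.

By (3) and the surjections $X_J(\theta)\to X_K(\theta)$, the factors of $X_J(\theta)$ are the $E_K(\theta)$ with $J\subset K\subset I$, each occurring once. The kernel formula follows. ∎

This also proves D(1), and sufficiency in D(2) and D(4).

## 8. Infinite length

Induction is exact and faithful. So it suffices to find one $J$ for which $M_J(\theta)$ has infinite length.

### Necessity in D(2)

Suppose $\theta\circ\alpha^\vee=\sigma_1\cdots\sigma_d$ with $d\ge1$, and take $J=\{\alpha\}$. For $q=p^n$, replace $\sigma_1$ by $q$ copies of the embedding $\tau=\sigma_1^{1/q}$. Form the corresponding tensor product of two-dimensional modules, as in §5, and let $v$ be its highest vector.

The coordinates of $u_{-\alpha}(t)v$ include the linearly independent functions $1,\tau(t),\dots,\tau(t)^q$. So $M_J(\theta)$ has finite-dimensional quotients of unbounded dimension, and has infinite length. ∎

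### Necessity in D(4)

We use cohomology classes built from derivations. Related classes occur in the theory of scissors congruence [DS].

Pass to a minimal subset of $I(\theta)$ on which (P3) fails. Then $\Phi$ is irreducible of some rank $r$, we have $I(\theta)=\Delta$, and $\theta$ is plain for all proper $G_J$. Some $\xi=\theta_\sigma$ violates (P3).

If $r\ge2$, all coefficients of $\xi$ are 0 or 1. If two are nonzero, the diagram is a path and they are at its ends, because the sum of the simple coroots along a path is a coroot. Inspecting the diagrams gives the following possibilities for $\xi$, in Bourbaki numbering. The weight $\varpi_1$ of $G_2$ is excluded by hypothesis. The last two columns are our choices.

| Type | $\xi$ | $\eta$ | $j$ |
|---|---|---|---|
| $A_1$ | $m\varpi_1$, $m\ge2$ | $(m-2)\varpi_1$ | 1 |
| $A_r\,(r\ge2)$, $D_r$, $E_r$, $G_2$ | highest root | 0 | 1 |
| $G_2$ | $\varpi_1+\varpi_2$ | $\varpi_1$ | 1 |
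| $B_r\,(r\ge2)$ | $\varpi_1+\varpi_r$ | $\varpi_r$ | 1 |
| $B_r\,(r\ge2)$ | $\varpi_1$ | 0 | $r$ |
| $C_r\,(r\ge3)$ | $\varpi_2$ | 0 | 2 |
| $F_4$ | $\varpi_4$ | 0 | 4 |

In each row, $1\le j\le r$, and $\xi-\eta$ is a combination of all the simple roots with positive integer coefficients.

Let $\mathfrak g$ be the simple Lie algebra of type $\Phi$ over $F$. In each row there is a nonzero equivariant polynomial map, homogeneous of degree $j$,
$$p:\mathfrak g\to Q=\operatorname{Hom}(V(\xi),V(\eta)).$$

* In the first three rows, $V(\xi)$ is the Cartan product of $\mathfrak g$ and $V(\eta)$.
* In the fourth, $V(\xi)$ is the kernel of Clifford multiplication $V(\varpi_1)\otimes V(\varpi_r)\to V(\varpi_r)$. Use $p(x)(v\otimes s)=(xv)\cdot s$. If this vanished on the kernel for all $x$, the kernel would be stable under $\mathfrak g\times\mathfrak g$, which is impossible.
* In the fifth, $\mathfrak g=\Lambda^2V(\varpi_1)$. Use $x\mapsto x^{\wedge r}$.
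* In the sixth, use the traceless part of the matrix $x^2$.
* In the last, $V(\xi)$ is the traceless part of the Albert algebra. Use $p(x)(v)=\operatorname{tr}(x^4m_v)$, where $m_v$ is Jordan multiplication by $v$. For $x\in\mathfrak{so}_8$ and $v=\operatorname{diag}(c_1,c_2,c_3)$, this equals $-\frac12\sum c_i\operatorname{tr}_i(x^4)$, with traces taken in the three 8-dimensional modules. These three quartics are distinct, so $p\ne0$.

Put $\mu=\theta/(\sigma\circ(\xi-\eta))$ and $L=L(\mu)$. The $\sigma$-twist $Q^\sigma$ is a direct summand of $\operatorname{Hom}(L(\theta),L)$.

By equivariance, $p$ is nonzero on the Cartan subalgebra. Choose $\kappa$ in the coroot lattice whose derivative $h$ satisfies $p(h)\ne0$. Choose algebraically independent $x_1,\dots,x_n\in k$, and let $\Lambda\cong\mathbb Z^n$ be generated by the $\kappa(x_i)$. We estimate the rank of the restriction map
$$\operatorname{res}:\operatorname{Ext}^j_G(L(\theta),L)\to\operatorname{Ext}^j_\Lambda(L(\theta),L).$$

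**Lower bound.** Choose derivations $\partial_i$ of $k$ with $\partial_ix_l=\delta_{il}x_l$. The maps $g\mapsto\sigma((\partial_ig)g^{-1})$, projected to $\mathfrak g$, are 1-cocycles with values in $\mathfrak g^\sigma$. They restrict to $\varepsilon_i\otimes h$, where the $\varepsilon_i$ form the standard basis of $H^1(\Lambda,F)$.

Take cup products and apply the polarization of $p$. We obtain classes in $H^j(G,Q^\sigma)$ that restrict to $\varepsilon_{i_1}\cdots\varepsilon_{i_j}\otimes p(h)$. The vector $p(h)$ spans a trivial direct summand of $Q^\sigma|_\Lambda$. Hence
$$\operatorname{rank}(\operatorname{res})\ge\binom nj.\tag{4}$$

**A vanishing statement.** For $J\ne\Delta$,
$$\operatorname{Ext}^*_G(X_J(\theta),L)=0.\tag{5}$$
By Shapiro's lemma, these groups are dual to $H_*(P_J,L_J(\theta)\otimes L^*)$. Let $z=\lambda(2)$, where $\lambda$ is central in $G_J$ and $U(\lambda)=N_J$. Since $\xi-\eta$ involves every simple root, the eigenvalues of $z$ on $L_J(\theta)\otimes L^*$ have the form $2^m$ with $m>0$.

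Filter this module by weights, and filter $N_J$ by a central series of root groups. The homology of a root group is an exterior algebra, on which $z$ acts by nonnegative powers of 2. So each $H_i(N_J,L_J(\theta)\otimes L^*)$ is killed by a product of operators $z-2^m$ with $m>0$. The central element $z$ acts trivially on $G_J$-homology. The Hochschild–Serre spectral sequence therefore gives (5).

**Upper bound.** Suppose $M(\theta)$ has finite length. Form the complex
$$\mathcal K_i=\bigoplus_{|J|=r-i}X_J(\theta),\qquad0\le i\le r,$$
whose differential is the alternating sum of the natural surjections. Thus $\mathcal K_r=M(\theta)$, $\mathcal K_0=L(\theta)$ and $H_0(\mathcal K)=0$.

By A(3) and Theorem C for proper Levi subgroups, the infinite-dimensional composition factors of $M(\theta)$ are the $E_K(\theta)$ with $K\ne\Delta$, each occurring once. The factor $E_K(\theta)$ occurs in $X_J(\theta)$ exactly when $J\subset K$. In the Serre quotient that kills all other simple modules, $\mathcal K$ becomes $E_K(\theta)$ tensored with the augmented cochain complex of a simplex with vertex set $K$. This is acyclic for $K\ne\varnothing$.

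So the only infinite-dimensional factor of $H_*(\mathcal K)$ is the socle $E=E_\varnothing(\theta)$ of $\mathcal K_r$. The quotient complex $\mathcal K'=\mathcal K/E[r]$ has finite-dimensional homology, concentrated in degrees at least 1.

Work in the derived category. By (5), every morphism $L(\theta)\to L[j]$ extends to $\mathcal K$. Also
$$\operatorname{Hom}(E[r],L[j])=\operatorname{Ext}_G^{j-r}(E,L)=0,$$
because $j\le r$ and $E\not\cong L$. Thus every such morphism factors through the fixed map $L(\theta)\to\mathcal K'$. Restricting to $\Lambda$ and using the Koszul complex, we get
$$\operatorname{rank}(\operatorname{res})\le\sum_{i\ge1}\dim\operatorname{Ext}_\Lambda^{j-i}(H_i(\mathcal K'),L)\le\dim L\sum_{i=1}^j\binom n{j-i}\dim H_i(\mathcal K').$$
The right side is $O(n^{j-1})$. This contradicts (4) for large $n$, and completes the proof of Theorem D. ∎
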